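\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\CG}{\mathcal{C}(G)}

\begin{document}
\title{Optimal Distance-Rate Bounds for Codes on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planarity of a Tanner graph limits the minimum distance $d$ of its code. Srinivasan and Thangaraj proved a bound that gives $d\le7$ at rates $R\ge5/8$. In this paper, we determine the optimal bound for binary codes on this entire range:
$$d\le4 \text{ for } R\ge\tfrac58,\qquad d\le3 \text{ for } R\ge\tfrac{11}{14},\qquad d\le2 \text{ for } R\ge\tfrac56,$$
and none of the three thresholds can be lowered. We also prove that $d\le8/R^2$ at every positive rate and over every field. The constant 8 is within a factor of two of the best possible.
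\end{abstract}

\section{Introduction}
A Tanner graph \cite{Tanner} describes both a linear code and the wiring of its iterative decoder, so it is natural to ask how much distance is lost when the graph is simple to lay out. Cycle-free graphs \cite{ETV} and graphs with non-overlapping cycles \cite{ST08} are known to give poor codes.

For planar Tanner graphs, Srinivasan and Thangaraj \cite{ST} proved that a code of rate $R\ge5/8$ satisfies
\begin{equation}
d\le\left\lceil\frac{7-8R}{2(2R-1)}\right\rceil+3\le7,
\label{eq:old}
\end{equation}
and conjectured that large distance is impossible at every rate. Their proof finds a small set of bit nodes with fewer neighbors than members. Such sets have also been studied in the analysis of local search. The separator arguments of Mustafa and Ray \cite{MR} and Chan and Har-Peled \cite{CH} imply $d=O(1/R^2)$ with an unspecified constant, and Jartoux and Mustafa \cite{JM} showed that sets of this order of size may be needed. Antunes, Mathieu and Mustafa \cite{AMM} solved the problem for sets of size at most four; their result amounts to $d\le4$ for $R>3/4$. The order $1/R^2$ is also known, and tight, for geometrically local codes in two dimensions \cite{BPT,Baspin,LWH}.

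The main result of this paper is the optimal form of (\ref{eq:old}). Let $D(R)$ be the largest minimum distance of a binary linear code of rate at least $R$ that has a planar Tanner graph. We show that
\begin{equation}
D(R)=\begin{cases}4,& 5/8\le R<11/14,\\ 3,& 11/14\le R<5/6,\\ 2,& 5/6\le R<1,\end{cases}
\qquad\text{and}\qquad D(R)\ge5\ \text{ for } R<5/8.
\label{eq:exact}
\end{equation}
This is strictly smaller than (\ref{eq:old}) for $5/8\le R<3/4$ and $11/14\le R<1$, and shows that (\ref{eq:old}) is exact in between. It cannot be proved by counting neighbors alone: over large fields, the extremal graphs of \cite{AMM} support distance 5 at rates approaching $3/4$.

Our second result is the explicit bound $d\le 8/R^2$ for all rates and all fields. We show that 8 cannot be replaced by a number less than 4. We do not determine the best constant.

The proof of (\ref{eq:exact}) is a discharging argument on a variant of the check graph of \cite{ST}. The second proof uses no separators. It repeatedly turns the bit nodes of a planar graph into check nodes and its faces into bit nodes. This operation is adapted from the passage between consecutive levels of higher-order Voronoi diagrams \cite{Lee} and of plabic graphs \cite{Galashin}.

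Section \ref{sec:con} constructs the check graph. Section \ref{sec:bounds} states the theorems and illustrates the method on distance 4. Section \ref{sec:main} proves the main result, Section \ref{sec:all} treats all rates, and Section \ref{sec:end} concludes. The codes that show tightness are in the appendices.

\section{Constructions}
\label{sec:con}
Let $G$ be a planar Tanner graph with $n$ bit nodes and $m$ check nodes, called \emph{bits} and \emph{checks}. Deleting a redundant check preserves planarity, so in upper bounds we assume $R=1-m/n>0$. The set of neighbors of a set $S$ of bits is $\Nb(S)$. For a set $X$ of checks, $\In(X)$ is the set of bits all of whose neighbors lie in $X$.

Codes are binary unless a field is mentioned. We identify a bit with its column in the parity-check matrix, written as the formal sum modulo 2 of its neighbors. Then $d$ is the least size of a nonempty set of bits with sum zero. In particular, $d\ge3$ means that the bits are distinct and nonzero.

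\subsection{Check graph of a planar Tanner graph}
We use the check graph and the term ``occupied'' from \cite{ST}, but we leave the bits of large degree untriangulated.

\begin{prop}
\label{prop:cg}
Let $m\ge3$ and $d\ge3$. There is a connected loopless plane multigraph $\CG$ on the checks, with every face bounded by a cycle of length at least 3, such that:
\begin{enumerate}[(i)]
\item each bit of degree 1 \emph{occupies} its neighbor;
\item each bit of degree 2 occupies one edge joining its neighbors;
\item each bit of degree at least 3 occupies one face, whose corners are exactly its neighbors;
\item every unoccupied face is a triangle.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Fix an embedding of $G$. Draw each degree-2 bit as an edge. For each bit of larger degree, draw a cycle through its neighbors that closely follows its edges, and let the bit occupy the enclosed face. Add edges in unoccupied faces until the graph is connected.

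Suppose an unoccupied face has a boundary walk $v_1v_2v_3v_4\cdots$ of length at least 4. If $v_1\ne v_3$, add the chord $v_1v_3$. Otherwise a closed curve through this face and $v_1$ separates $v_2$ from $v_4$, so $v_2\ne v_4$, and we add the chord $v_2v_4$. Repeat until all unoccupied faces have length at most 3.

A face of length 2 is bounded by two parallel edges, at most one of which is occupied. Identify these edges, keeping the occupying bit if there is one. The other faces retain their sequences of corners. Removing all faces of length 2 in this way gives $\CG$.
\end{IEEEproof}

Let $|f|$ be the length of a face $f$ and $o(f)$ its number of occupied sides. Euler's formula gives
\begin{equation}
\sum_f(|f|-2)=2m-4.
\label{eq:euler}
\end{equation}
We use the same symbol for an occupied node, edge or face and for the bit that occupies it.

\subsection{Prelude}
The first threshold follows at once.
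\begin{prop}
\label{prop:d3}
If $m\ge3$ and $d\ge3$, then $n\le6m-10$.
\end{prop}
\begin{IEEEproof}
At most $m$ nodes are occupied. The occupied edges form a simple planar graph, so they number at most $3m-6$. By (\ref{eq:euler}), there are at most $2m-4$ faces.
\end{IEEEproof}

\section{Distance-Rate Bounds}
\label{sec:bounds}
\begin{thm}
\label{thm:main}
Let a binary code have a planar Tanner graph with $n$ bits and $m\ge3$ checks. Then
$$d\ge3\ \Rightarrow\ n\le6m-10,\qquad d\ge4\ \Rightarrow\ 3n\le14m-28,\qquad d\ge5\ \Rightarrow\ 3n\le8m-14.$$
The first two bounds are attained for infinitely many $m$, and the third up to $O(\sqrt m)$. Consequently, (\ref{eq:exact}) holds.
\end{thm}

\begin{thm}
\label{thm:all}
A linear code of rate $R>0$ over any field that has a planar Tanner graph satisfies
$$d\le\frac{8}{R^2}.$$
Over $\mathbb{F}_q$, for every integer $r\ge1$,
\begin{equation}
d\le\frac{1-q^{-1}}{1-q^{-r}}\left(\frac8{R^2}+\frac{4(r-1)}{R}\right).
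\label{eq:q}
\end{equation}
In particular, $D(R)\le(4+o(1))/R^2$ as $R\to0$. Conversely, over sufficiently large finite fields there are codes with planar Tanner graphs, rate at least $R$ and $d\ge(4-o(1))/R^2$.
\end{thm}

\subsection{Illustrative proof}
The case of distance 4 shows the method in its simplest form.
\begin{lem}
\label{lem:d4}
If $m\ge3$ and $d\ge4$, then $3n\le14m-28$.
\end{lem}
\begin{IEEEproof}
Each bit sends 6 units to the faces of $\CG$. An occupied face keeps its 6 units. An occupied edge sends 3 to each of its two faces. An occupied node on at least three faces sends 2 to each of three of them. If an occupied node lies on only two faces, they are not both occupied triangles, since the two bits would be equal. It sends 4 to one that is not an occupied triangle, and 2 to the other. By (\ref{eq:euler}), it suffices to show that each face $f$ receives at most $14(|f|-2)$.

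Since $d\ge4$, an occupied edge has at most one occupied end, and a triangle has at most two occupied sides. Also, in an occupied triangle the corner opposite an occupied side is unoccupied.

A triangle with $o(f)=0$ receives at most 12. An occupied triangle with $o(f)\ge1$ has at most one occupied corner and receives at most $6+6+2=14$. An unoccupied triangle with $o(f)\ge1$ has at most two occupied corners and receives at most $6+8=14$. Finally, let $|f|\ge4$, with $u$ occupied corners. Then $o(f)\le|f|$ and $o(f)\le2(|f|-u)$, so $f$ receives at most
$$6+3o(f)+4u\le6+5|f|\le14(|f|-2).$$
\end{IEEEproof}

\section{Proof of Main Result}
\label{sec:main}
Assume that $m\ge3$ and $d\ge5$. A \emph{representation} of a vector is a set of at most two bits whose sum is that vector. The distance assumption says that
\begin{equation}
\text{every vector has at most one representation.}
\tag{$*$}
\end{equation}

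\subsection{Charges}
Let $U$ be the set of occupied nodes, and let $o(v)$ be the number of occupied edges at $v$. A node $v\in U$ represents the vector $v$. Together with an occupied edge $vw$, it represents $w$. An occupied triangle together with an occupied side represents the opposite corner. By $(*)$,
\begin{equation}
\beta:=\sum_{v\in U}(1+o(v))+\sum_{\text{occupied triangles }T}o(T)\ \le\ m.
\label{eq:beta}
\end{equation}
Give each $v\in U$ the charge $2o(v)-4$, and each face $f$ the charge
$$\begin{cases}
1-o(f),& f\text{ an occupied triangle},\\
7-3o(f),& f\text{ an unoccupied triangle},\\
7|f|-20-3o(f),& |f|\ge4.
\end{cases}$$
Every occupied edge lies on two faces. Hence, by (\ref{eq:euler}) and (\ref{eq:beta}), the total charge is
\begin{equation}
7(2m-4)-6n+2\beta\ \le\ 16m-28-6n.
\label{eq:total}
\end{equation}
We will redistribute the charges so that none is negative.

Call a face \emph{rich} if it is not an occupied triangle. No triangle has three occupied sides. An occupied triangle with two occupied sides is an \emph{ear}, and its third side is its \emph{base}. The rules are as follows.
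\begin{enumerate}[R1.]
\item An occupied triangle with no occupied side divides its unit equally among its occupied corners, if it has any.
\item An ear takes 1 from the face across its base.
\item For each of its unoccupied sides, a rich face pays 1 to each occupied end of that side.
\end{enumerate}
A node of $U$ that is still negative is called \emph{exceptional}.

\subsection{Ears and exceptional nodes}
Let $T$ be an ear with base $ab$ and third corner $c$. It gives the representations
\begin{equation}
a=T+bc,\qquad b=T+ac,\qquad a+b=ac+bc.
\label{eq:ear}
\end{equation}
In particular, both ends of a base are unoccupied.

\begin{prop}
\label{prop:tri}
Every occupied triangle has nonnegative charge after R1--R3.
\end{prop}
\begin{IEEEproof}
Suppose the face across the base $ab$ of an ear is an occupied triangle $T'$ with third corner $w$. If $w$, $aw$ or $bw$ were occupied, adding it to $T'$ would give a second representation of $a+b$, $b$ or $a$. An ear across $aw$ or $bw$ would give a second representation of $a$ or $b$. So $T'$ has charge 1, pays nothing under R1, and pays once under R2. Every other occupied triangle pays only under R1, and every ear is raised from $-1$ to 0.
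\end{IEEEproof}

\begin{prop}
\label{prop:exc}
An exceptional node $v$ lies on exactly one rich face $f$. Let $u,w$ be its neighbors along $f$. Then $u+w$ has a representation containing a bit of degree 3. The total amount that $v$ needs from $f$ to reach charge zero, including its payment under R3, is as follows.
\begin{enumerate}[(a)]
\item If one side of $f$ at $v$ is occupied, it is at most 2. It is at most $3/2$ if the other side leads to an occupied node.
\item Otherwise it is at most 3, except that it may be $7/2$ when $u+v+w$ is a bit and one of $u,w$ is occupied.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
Clearly $o(v)\le1$. Consider consecutive occupied triangles $T_i=v+w_{i-1}+w_i$ around $v$. We have the representations
\begin{equation}
w_{i-1}+w_i=T_i+v,\qquad w_{i-1}+w_{i+1}=T_i+T_{i+1}.
\label{eq:fan}
\end{equation}
So the sides $w_{i-1}w_i$ are unoccupied, and at most one of any three consecutive $w_i$ is occupied. If both sides of $T_i$ at $v$ are unoccupied, then $T_i$ pays $v$ either $1/2$ or 1, according as it has another occupied corner or not. Thus two consecutive such triangles pay at least 1, and three pay at least 2.

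Suppose that all $\delta$ faces at $v$ are occupied triangles. Their sum is $0$ if $\delta$ is even and $v$ if $\delta$ is odd, so $\delta\ge5$. If $o(v)=1$, three consecutive triangles avoid the occupied edge, and $v$ receives at least 2. If $o(v)=0$ and $\delta\ge6$, it receives at least 4. If $o(v)=0$ and $\delta=5$, at most one $w_i$ is occupied, and again it receives at least 4. In each case $v$ is not exceptional.

Hence $v$ lies on a rich face $f$. By R3 there is only one, and if $o(v)=1$ the occupied edge is a side of $f$. The other faces at $v$ are $T_1,\dots,T_t$ with $t\ge1$ and $\{w_0,w_t\}=\{u,w\}$.

Let $o(v)=1$, with $vw_0$ occupied. Then $v$ needs 2 and gets 1 under R3. If $t\ge3$, the triangles $T_2,T_3$ supply the rest, so $t\le2$. If $t=2$, then $T_2$ pays at least $1/2$. If $t=1$, then $w_1=T_1+vw_0$ is unoccupied. This proves (a).

Let $o(v)=0$. Then $v$ needs 4 and gets 2 under R3, so again $t\le2$. The triangles pay at least 1 unless $t=1$ and one of $u,w$ is occupied, in which case they pay $1/2$. This proves (b). In both cases, (\ref{eq:fan}) gives the representation of $u+w$.
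\end{IEEEproof}

By $(*)$, the nodes $u,w$ in Proposition \ref{prop:exc} are not both occupied, and they are not joined by a path of one or two occupied edges. We now add a last rule.
\begin{enumerate}[R1.]
\setcounter{enumi}{3}
\item An exceptional node takes its remaining deficit from its rich face.
\end{enumerate}

\subsection{Rich faces}
\begin{lem}
\label{lem:rich}
No rich face pays more than its charge.
\end{lem}
\begin{IEEEproof}
Let $f$ be rich. It pays only its occupied corners and the ears across its sides, and a side with an occupied end has no ear across it.

\emph{Case 1: $|f|\ge5$.} The charge is at least $3(|f|-o(f))$. By Proposition \ref{prop:exc}, the payment to a corner can be divided among its unoccupied sides so that each side carries at most 2, and at most $3/2$ if its other end is occupied. So each unoccupied side costs at most 3.

\emph{Case 2: $f$ is an unoccupied triangle $abc$.}
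\begin{itemize}
\item Let $o(f)=0$, so the charge is 7. If all three corners are occupied, none is exceptional and $f$ pays 6. With two occupied corners there is no ear, and $f$ pays at most $7/2+7/2$. With fewer, it pays at most 4.
\item Let only $ab$ be occupied, so the charge is 4. At most one of $a,b$ is occupied, and it takes at most 2. If $c$ is occupied, it is not exceptional and takes 2, and there is no ear. Otherwise ears take at most 2.
\item Let $ab$ and $bc$ be occupied, so the charge is 1. Since $a+c=ab+bc$, at most one of $a,c$ is occupied, and neither is exceptional. So $f$ pays at most 1.
\end{itemize}

\emph{Case 3: $f$ is a quadrilateral $abxy$,} occupied by a bit $Q$. If $ab$ is occupied, then $x+y=Q+ab$. By $(*)$ and (\ref{eq:ear}), a side opposite an occupied side is therefore unoccupied, has at most one occupied end, and has no ear across it. In particular, $o(f)\le2$.
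\begin{itemize}
\item Let $o(f)=0$, so the charge is 8. If no corner takes $7/2$, assign each payment under R4 to a side whose other end is unoccupied. Then every side costs at most 2. Otherwise, say $a$ takes $7/2$ and $b$ is occupied. Then $y$ is unoccupied, $T=y+a+b$ is a bit, and $x=Q+T$ is unoccupied. So $f$ pays at most $7/2+7/2+1=8$.
\item Let only $ab$ be occupied, so the charge is 5. If $a,b$ are unoccupied, there is at most one occupied corner, which takes at most 3, and there are at most two ears. Otherwise, say $a$ is occupied; it takes at most 2. Since $b=a+ab$, the node $b$ is unoccupied, and by (\ref{eq:ear}) there is no ear across $bx$. So there is no ear at all. Also $x+y+a$ is not a bit, since with $Q$ it would represent $b$. Hence the occupied node among $x,y$, if any, takes at most 3.
\item Let $ab$ and $bx$ be occupied, so the charge is 2. There is no ear. Since $a+x=ab+bx$, at most one of $a,x,y$ is occupied, and $y$ is not exceptional. So $f$ pays at most 2.
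\end{itemize}
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:tri}, R4 and Lemma \ref{lem:rich}, all final charges are nonnegative. Thus (\ref{eq:total}) gives $3n\le8m-14$. The other two inequalities are Proposition \ref{prop:d3} and Lemma \ref{lem:d4}.

For $m\ge3$, it follows that $d\ge3,4,5$ force $R<5/6,\ 11/14,\ 5/8$, respectively. If $m\le2$ and $R\ge5/8$, then $n>2^m-1$, so $d\le2$. Single parity-check codes have $d=2$ and rates tending to 1. The codes that meet the three inequalities are given in Appendix \ref{app:high}. This completes the proof.

\section{Extension to All Rates}
\label{sec:all}
The upper bounds of Theorem \ref{thm:all} come from the following statement about graphs.
\begin{prop}
\label{prop:hall}
Let $G$ be a planar Tanner graph with $R=1-m/n$, and let $1\le r\le n-m$. There is a set $S$ of bits with
$$|\Nb(S)|\le|S|-r\qquad\text{and}\qquad|S|\le\frac8{R^2}+\frac{4(r-1)}R.$$
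\end{prop}
We first prove an inequality for graphs with labelled checks, and then apply it to a thickened copy of $G$.

\subsection{Labelled graphs and splitting}
Let $H$ be a connected plane bipartite multigraph whose parts are called bits and checks. Let $k(H)$ be the number of bits minus the number of checks, and let $\gamma(H)=|E(H)|-|V(H)|+1\ge0$. Then $H$ has $\gamma(H)+1$ faces.

Each check carries a set of \emph{labels}, and a label may appear on several checks. For a set $K$ of nodes, $L(K)$ is the union of the label sets of its checks. For a bit $b$, put $L_b=L(\Nb(b))$. A \emph{cluster} is a nonempty connected set $K$ of nodes that contains all neighbors of its bits. Its \emph{surplus} $s(K)$ is its number of checks minus its number of bits.

To \emph{split} a node with edges $e_1,\dots,e_\delta$ in cyclic order, replace it by a path $y_1x_1y_2\cdots x_{\delta-1}y_\delta$. Here $y_i$ has the type of the old node and receives $e_i$, and the $x_i$ have the opposite type. Splitting preserves planarity, connectivity, $k$ and $\gamma$.

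Suppose all bits of $H$ are split, and the new checks get no labels. Each new bit has degree at most 3 and exactly one old check as a neighbor. Let $K'$ be a cluster of the new graph, $X$ its set of old checks, and $B$ the set of old bits whose whole path lies in $K'$. A proper subset of $\{y_1,\dots,y_\delta\}$ has at least as many neighbors $x_i$ as members. Hence
\begin{equation}
L(K')=L(X),\qquad B\subseteq\In(X),\qquad s(K')\ge|X|-|B|.
\label{eq:split}
\end{equation}

\subsection{Contraction and shift}
Fix an integer $A$. For an integer $t\ge0$, call $H$ \emph{$t$-admissible} if
\begin{enumerate}[(i)]
\item $k(H)\ge0$, and more than $A$ labels occur in $H$;
\item every bit $b$ has degree at most 3 and $|L_b|\le A$;
\item every cluster $K$ with $|L(K)|\le A$ satisfies $|L(K)|\le s(K)+t$.
\end{enumerate}
By (i) and (ii), such a graph has at least two checks. A bit and its neighbors form a cluster of surplus at most 2, so $|L_b|\le t+2$ for every bit.

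\begin{lem}
\label{lem:shift}
If $H$ is $t$-admissible and $2t+3\le A$, there is a $(t+1)$-admissible graph $H'$ with
$$k(H')=k(H)+2,\qquad \gamma(H')\le\gamma(H)-2k(H)-2.$$
\end{lem}
\begin{IEEEproof}
\emph{Step 1: contraction.} Suppose a bit $b$ has degree at most 2. If it has two distinct neighbors, put $b'=b$. Otherwise, by connectivity, choose a bit $b'$ adjacent to the neighbor of $b$ and to another check. The cluster $K=\{b,b'\}\cup\Nb(b')$ has at least two checks and $s(K)\in\{0,1\}$. Since $L(K)=L_{b'}$, conditions (ii) and (iii) give $|L(K)|\le t+1$.

Contract $K$ to a single check with label set $L(K)$, and delete the loops. If $s(K)=0$, attach a new bit of degree 1 to this check. This preserves $k$ and does not increase $\gamma$. In a cluster containing the new check, replace that check, and the new bit if present, by $K$. The result is an old cluster with the same labels and no larger surplus, so (iii) persists. Every bit now has at most $(t+2)+(t+1)\le A$ labels on its neighbors, so (ii) persists.

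The new graph is thus $t$-admissible and has fewer checks. After repeating this step, we may assume that every bit has degree 3.

\emph{Step 2: shift.} Define a connected plane multigraph $H^\circ$ as follows. Its checks are the bits $b$ of $H$, with label sets $L_b$. Its bits are the faces of $H$. A face is joined to $b$ once for each occurrence of $b$ on its boundary walk. Obtain $H'$ by splitting all bits of $H^\circ$.

Let $H$ have $\nu$ bits, and write $k=k(H)$ and $\gamma=\gamma(H)$. As $H$ has $3\nu$ edges, $\gamma=\nu+k+1$. The graph $H^\circ$ has $\nu$ checks, $\gamma+1$ bits and $3\nu$ edges. Therefore
$$k(H')=k+2,\qquad\gamma(H')=2\nu-\gamma=\gamma-2k-2.$$
Conditions (i) and (ii) clearly hold for $H'$.

For (iii), let $K'$ be a cluster of $H'$ with $|L(K')|\le A$, and take $X$ and $B$ as in (\ref{eq:split}). If $X$ is empty, $K'$ is a single unlabelled check and there is nothing to prove. Otherwise regard $X$ as a set of bits of $H$, and put $K=X\cup\Nb(X)$ in $H$.

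The set $K$ is connected. Indeed, a path in $K'$ passes from one member of $X$ to the next along a segment $y_i\cdots y_{i'}$ of a split face. The old neighbors of these $y$'s all lie in $X$. They are consecutive bits on a face of $H$, and consecutive bits share a check.

So $K$ is a cluster with $L(K)=L(K')$, and by (i) it omits some check of $H$. Every member of $B$ is a face of the plane subgraph induced by $K$, and the omitted check lies in a further face. This subgraph has $3|X|$ edges, so Euler's formula gives $|B|\le2|X|-|\Nb(X)|+1$. Using (\ref{eq:split}),
$$s(K)=|\Nb(X)|-|X|\le|X|-|B|+1\le s(K')+1.$$
Thus $|L(K')|\le s(K)+t\le s(K')+t+1$.
\end{IEEEproof}

\begin{lem}
\label{lem:label}
Let $k(H)\ge0$, let each check carry at most one label, and let more than $A$ labels occur. Let $t_0\ge0$ be an integer. Suppose that every set $X$ of checks with $|L(X)|\le A$ satisfies
\begin{equation}
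|L(X)|\le|X|-|\In(X)|+t_0.
\label{eq:hyp}
\end{equation}
Then $\gamma(H)\ge k(H)(A-2t_0-2)$.
\end{lem}
\begin{IEEEproof}
We may assume $A\ge2t_0+3$. By (\ref{eq:split}), splitting all bits gives a $t_0$-admissible graph. Apply Lemma \ref{lem:shift} for $t=t_0,\dots,\lfloor(A-3)/2\rfloor$. There are at least $(A-2t_0-2)/2$ steps, each lowers $\gamma$ by at least $2k(H)$, and $\gamma$ remains nonnegative.
\end{IEEEproof}

\subsection{Thickening a Tanner graph}
Let $G$ and $r$ be as in Proposition \ref{prop:hall}, and put $k=n-m$. The case $m=0$ is trivial, so let $m\ge1$. Let $\sigma\le n$ be the least size of a set $S$ with $|\Nb(S)|\le|S|-r$. By the deficiency form of Hall's theorem,
\begin{equation}
\text{in any set of fewer than $\sigma$ bits, all but at most $r-1$ can be matched to checks.}
\label{eq:match}
\end{equation}
This property survives the addition of edges, so we join the components and assume that $G$ is connected.

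Split all bits and all checks of $G$ to get $G^*$. For each bit of $G$, call the node $y_1$ of its path its \emph{main bit}; it has degree at most 2. By Euler's formula, a simple planar bipartite graph has at most twice as many edges as nodes. Apply this to $G$, to the subgraph on all checks and the bits of degree at least 3, and to the subgraph with these roles exchanged. Writing $n_3$ for the number of degree-3 nodes of $G^*$, we get
\begin{equation}
|E(G^*)|-|V(G^*)|\le n+m,\qquad n_3\le2(n+m).
\label{eq:star}
\end{equation}

Let $\lambda$ be a positive integer, $N=2n\lambda$ and $j=k\lambda$. Form $\widehat G$ by replacing each edge of $G^*$ by a \emph{bundle} of $N$ edges drawn side by side, and each node as follows.
\begin{enumerate}
\item A node of degree at most 2 that is not a main bit is replaced by $N$ copies. Each copy takes one edge of each incident bundle.
\item A node $v$ of degree 3 is replaced by a triangular piece of the honeycomb, as in the graphs of \cite{Gon}. Its nodes of the type of $v$ are the triples of nonnegative integers with sum $N-1$. Its nodes of the other type are the triples with sum $N-2$, each adjacent to the three triples obtained by increasing one coordinate by 1. The $i$th bundle is attached, in order, to the $N$ triples with sum $N-1$ and $i$th coordinate zero. Increasing the $i$th coordinate perfectly matches all remaining nodes of the piece.
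\item The main bit of $b$ is replaced by a grid with \emph{bit rows} $0,\dots,j$ and \emph{check rows} $1,\dots,j$. A bit row has bits $1,\dots,N$, and a check row has checks $0,\dots,N$. Bit $i$ of row $p$ is adjacent to checks $i-1$ and $i$ in those of the check rows $p,p+1$ that exist. The first bundle is attached to bit row 0, and the second, if any, to bit row $j$. All checks of row $p$ carry the label $(b,p)$.
\end{enumerate}
Other checks are unlabelled. The graph $\widehat G$ is planar and connected, and has $jn$ labels.

For the three replacements, the number of internal edges minus the number of nodes is $-N$, $\binom N2-N$ and $j(2N-1)-N$, respectively. The first two have an excess of $N$ nodes of the original type, and the third has an excess of $N-j$ bits. With (\ref{eq:star}), this gives
\begin{align}
k(\widehat G)&=Nk-jn=Nk/2,\label{eq:khat}\\
\gamma(\widehat G)-1&\le N(n+m)+\tbinom N2n_3+2jNn\le N^2(n+m)+N^2k=2N^2n.\label{eq:ghat}
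\end{align}

\begin{lem}
\label{lem:thick}
The graph $\widehat G$ satisfies (\ref{eq:hyp}) with $A=j\sigma-1$ and $t_0=N(r-1)$.
\end{lem}
\begin{IEEEproof}
Let $|L(X)|<j\sigma$. Let $S$ be the set of bits of $G$ all of whose $j$ check rows meet $X$, so that $|S|<\sigma$. By (\ref{eq:match}), some matching of $G$ covers exactly the bits of a set $S_0\subseteq S$ with $|S\setminus S_0|\le r-1$. A path $y_1x_1\cdots y_\delta$ with any one $y_i$ removed has a perfect matching. So our matching extends to a matching of $G^*$ that covers every bit except the main bits of the bits outside $S_0$.

In $\widehat G$, take all edges of the corresponding bundles. In each triangular piece, add the internal matching that leaves out the nodes of the bundle used. If no bundle is used, the piece replaces a check, and we leave out the nodes of any one bundle. All bits outside the grids are now matched.

In the grid of $b$, set aside one bit row.
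\begin{itemize}
\item If $b\in S_0$, take the end row that is already matched through its bundle.
\item If $b\in S\setminus S_0$, take row 0.
\item If $b\notin S$, take a row $p$ such that check row $p$ misses $X$. It contains no bit of $\In(X)$.
\end{itemize}
Pair the other $j$ bit rows with the $j$ check rows in order. Each pair forms a path with $N$ bits and $N+1$ checks, so its bits can be matched while avoiding any one prescribed check. If the check row meets $X$, prescribe a check in $X$.

The resulting matching covers all but at most $N(r-1)$ bits of $\In(X)$, and their partners lie in $X$. It leaves at least $|L(X)|$ checks of $X$ uncovered. This proves (\ref{eq:hyp}).
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:hall} and Theorem \ref{thm:all}}
Since $jn>j\sigma-1$, Lemma \ref{lem:label} applies to $\widehat G$. By Lemma \ref{lem:thick}, (\ref{eq:khat}) and (\ref{eq:ghat}),
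$$2N^2n+1\ge\frac{Nk}2\bigl(j\sigma-2N(r-1)-3\bigr).$$
Divide by $N^2n$, use $j/N=R/2$, and let $\lambda\to\infty$. We obtain
$$2\ge\frac R2\left(\frac{R\sigma}2-2(r-1)\right),$$
which proves Proposition \ref{prop:hall}.

Over any field, the set $S$ supports a subcode of dimension $r$. Taking $r=1$ gives $d\le8/R^2$. Over $\mathbb F_q$, the nonzero words of this subcode have average weight at most $|S|(1-q^{-1})/(1-q^{-r})$, which gives (\ref{eq:q}) for $r\le n-m$. If $r>n-m$, then $d\le n<r/R$, and (\ref{eq:q}) again holds. The bound on $D(R)$ follows with $r=\lceil\log_2(1/R)\rceil$. The converse is proved in Appendix \ref{app:low}.

\section{Conclusion}
\label{sec:end}
We determined the largest minimum distance of binary codes on planar Tanner graphs at all rates $R\ge5/8$, and found that $5/8$ is exactly the threshold for distance 5. At every positive rate and over every field, we showed that $d\le8/R^2$.

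Two problems remain open. The first is to find the binary thresholds for distance 6 and above. The second is to find the best constant in the general bound, which lies between 4 and 8. The factor of two enters our proof in the contraction step of Lemma \ref{lem:shift}, where two label sets are merged.

\appendices
\section{Codes Meeting the High-Rate Bounds}
\label{app:high}
In each construction the bits occupy nodes, edges and faces of a plane graph on the checks. So the Tanner graph is planar, and the rate is at least $1-m/n$.

\emph{Distance 3.} Occupy every node, edge and face of a simple plane triangulation on $m\ge4$ nodes. This gives $6m-10$ distinct nonzero bits.

\emph{Distance 4.} Take a plane triangulation on $h$ nodes, and place a new node $v$ in each face $abc$. Use the seven bits
$$v,\quad v+a,\quad v+b,\quad v+c,\quad v+a+b,\quad v+b+c,\quad v+c+a.$$
Every bit contains exactly one new node, so every codeword has even weight. The bits are distinct, so $d\ge4$. Here $m=3h-4$ and $n=7(2h-4)$, so $3n=14m-28$.

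\emph{Distance 5.} Take the checks in $\mathbb Z^2$, and occupy all triangles
$$\{(x,y),(x+1,y),(x,y+1)\},\qquad\{(x+1,y),(x,y+1),(x+1,y+1)\}.$$
Also occupy the nodes $(x,y)$ with $y\equiv0\pmod3$ and the edges $\{(x,y),(x,y+1)\}$ with $y\equiv1\pmod3$. Call these last two kinds of bits \emph{small}; they partition $\mathbb Z^2$. Keeping the checks and bits inside an $M\times M$ box gives $m=M^2$ and $n=8m/3-O(\sqrt m)$.

Suppose a nonzero codeword of weight at most 4 contains $\tau$ triangles. Then $\tau\ge1$, and their sum is a union of at most $4-\tau$ small bits.
\begin{itemize}
\item $\tau=1$. A triangle with a corner in a row $y\equiv0$ contains just one end of some occupied edge. Any other triangle has three corners, all on occupied edges. Neither is a union of small bits.
\item $\tau=2$. Disjoint triangles have six points, which is too many. If the triangles share a side, their sum consists of two points differing by $\pm(1,1)$, $\pm(2,-1)$ or $\pm(1,-2)$. This is neither an occupied edge nor two occupied nodes. If they share one corner, their sum must consist of two occupied edges of the hexagon around that corner. But the two vertical edges of this hexagon start in consecutive rows, so they are not both occupied.
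\item $\tau=3$. Each triangle has one point in each class of $x-y$ modulo 3. So the sum meets all three classes, and has at least three points.
\item $\tau=4$. A set of triangles with sum zero gives Laurent polynomials $P,Q$ over $\mathbb F_2$ with $(1+X+Y)P=(X+Y+XY)Q$. The two displayed factors are coprime, so $P$ and $Q$ are nonzero multiples of the second and the first. Both then have two-dimensional Newton polygons, and hence at least three terms. This requires at least six triangles.
\end{itemize}
Hence $d\ge5$.

\section{Codes of Low Rate}
\label{app:low}
\emph{Large fields.} As in \cite{JM}, we add nodes periodically to a grid. Let $\ell\ge40$. The checks are the points of an $M\times M$ box in $\mathbb Z^2$. There is a bit on the four corners of each unit square, and a degree-1 bit at each point of $Z=\ell\mathbb Z^2$ in the box. As $M\to\infty$, $1-m/n\to1/(\ell^2+1)$.

Let $S$ be a minimal set of bits with $|\Nb(S)|<|S|$. Then $X=\Nb(S)$ is connected in the grid. Let $X$ contain the corners of $z$ unit squares, and put $s=|X|-z$. Then $1\le s<|X\cap Z|$.

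If $z>0$ and the squares lie in $a$ rows and $b$ columns, they have at least $z+a+b+1\ge(\sqrt z+1)^2$ corners. Therefore $s\ge2\sqrt{|X|}-1$, which also holds when $z=0$. The last point of a maximal horizontal or vertical run of $X$ is not the lower left corner of one of these squares. So there are at most $s$ runs in each direction, and at most $4s$ edges of $\mathbb Z^2$ leave $X$. Since $X$ is connected and contains two points of $Z$, we also have $s>\ell$, and hence $|X\cap Z|>9$.

Partition $\mathbb Z^2$ into $\ell\times\ell$ blocks. For a block $B$ meeting $X$, let $p_B$ count the edges leaving $X$ within the concentric $3\ell\times3\ell$ square. We claim that $|B\setminus X|\le\ell p_B$. This is clear if $p_B\ge\ell$. Otherwise, one of the $\ell$ concentric cycles around $B$ in that square has no edge leaving $X$. The connected set $X$ is not contained in the square, so it meets this cycle and therefore contains it. Each row through a point of $B\setminus X$ then contributes to $p_B$, which proves the claim.

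Each edge is counted for at most nine blocks. Summing the claim gives $\ell^2|X\cap Z|\le|X|+36\ell s$. Thus
$$|X|>(\ell^2-36\ell)s\ge(\ell^2-36\ell)\bigl(2\sqrt{|X|}-1\bigr),$$
and $|S|>|X|\ge(4-o(1))\ell^4$.

By Hall's theorem, every set of bits of size below this bound can be matched to checks. Regard the edge coefficients as indeterminates. A matching gives a minor of the parity-check matrix that is a nonzero polynomial. Over a sufficiently large finite field, we can choose nonzero coefficients for which all these minors are nonzero. Then $d\ge(4-o(1))\ell^4$. Taking the largest $\ell$ with $1/(\ell^2+1)>R$, and then $M$ large, proves the converse in Theorem \ref{thm:all}.

\emph{Binary codes.} For completeness, we note that the order $1/R^2$ is also attained over $\mathbb F_2$. The idea of spreading a good code over a grid appears in \cite{Baspin,LWH}; we add the standard planar crossover. For large even $K$, the Gilbert--Varshamov bound gives a $K/2\times K$ binary parity-check matrix of distance at least $K/10$. Draw a horizontal wire for each column and a vertical wire for each row, and make every wire segment a bit.

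At a crossing with matrix entry $h$, let $x,y,x',y'$ be the left, upper, right and lower segments. Place a new bit $z$ at the crossing, with the three checks
$$z=x+y,\qquad x'=z+y,\qquad y'=z+(1+h)x.$$
They can be drawn without crossings in three different quadrants, and they force $x'=x$ and $y'=y+hx$. Force both end segments of each vertical wire to be zero.

The new code is isomorphic to the old one as a vector space, has length at most $2K^2$, and repeats each old coordinate more than $K/2$ times. Its rate is at least $1/(4K)$ and its distance is at least $K^2/20$. Hence $D(R)=\Theta(1/R^2)$.

\end{document}
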